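\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\range}{{\mathcal R}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\rw}{{\rm w}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Small balls for the integrated super-Brownian excursion]{Small ball probabilities for the integrated super-Brownian excursion: a transition in dimension sixteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find exact asymptotics for the probability that a Brownian snake of large duration $t$ stays in a bounded domain of $\R^d$. This solves the small ball problem for the support of the integrated super-Brownian excursion in every dimension. If $d\leq 15$, then for every bounded domain the probability is equivalent to a constant times $\ee^{-\lambda t}$, and the conditioned genealogical tree, rescaled by $\sqrt t$, converges to a Brownian continuum random tree. Both statements fail for the ball as soon as $d\geq 16$. A power of $t$ appears, with an explicit exponent, and the tree collapses to a star of height $O(\log t)$ whose hub lies at the center of the ball.
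\end{abstract}

\maketitle

\section*{Introduction}

The integrated super-Brownian excursion (ISE) is a random probability measure on $\R^d$, introduced by Aldous \cite{Al} to describe a large random tree embedded in space. It is the scaling limit of lattice trees in high dimension \cite{DS}. Up to a dilation by $\sqrt 2$, its support is the range $\range$ of Le Gall's Brownian snake under the law $\N^{(1)}_0$ of an excursion of unit duration. The typical size of this set is well understood. Delmas \cite{D99} found the volume of its small neighborhoods for $d\geq 4$, and proved that it is capacity-equivalent to $[0,1]^4$ for $d\geq 5$. Results of this kind start from the equation $\Delta u=4u^2$, which governs hitting probabilities under the excursion measure $\N_0$, where the duration is not fixed. Almost sure statements pass from $\N_0$ to ISE by scaling, but probabilities do not.

Here we ask how likely it is that the support of ISE is unusually small. We prove that there are positive constants $C_d$ and $\lambda_d$ such that, as $r\rightarrow 0$,
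\begin{equation}
\label{eq:smallball}
\N^{(1)}_0\left[\range\subset B(0,r)\right]\sim C_d\; r^{-\theta_d}\,\ee^{-\lambda_d/r^4},
\end{equation}
where
\[
\theta_d=0\quad\text{if } d\leq 15,\qquad
\theta_d=2+\frac{2\left(d-6+\sqrt{d^2-20d+68}\right)}{d-4}\quad\text{if } d\geq 16.
\]
The classical critical dimensions of the range are much lower: points are polar for $d\geq 4$, and there are no double points for $d\geq 8$ (Dawson, Iscoe and Perkins \cite{DIP}).

By scaling, we may instead fix a bounded domain $D$ and ask that a snake of duration $t\rightarrow\infty$, started at $x$, stays in $D$. For $d\leq 15$, with no assumption on the boundary, we show (theorem \ref{th:low}) that
\[
\N^{(t)}_x[\range\subset D]\sim \frac{\rho(x)}{\left(\int_D\rho^3\right)^{1/2}}\;\ee^{-\lambda_D t}.
\]
The number $\lambda_D$ and the probability density $\rho$ come from a nonlinear eigenvalue problem. For the unit ball and $d\geq 16$ the exponential is multiplied by a power of $t$ (theorem \ref{th:high}). The exponent is positive if $x$ is the center and negative otherwise. It is irrational unless $d=16$ or $d=19$.

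These exponents reflect a change in the tree itself. For $d\leq 15$ the confined tree keeps its usual scale $\sqrt t$, and its finite-dimensional marginals converge to those of a Brownian continuum random tree (theorem \ref{th:crt}). For $d\geq 16$ its height is $O(\log t)$. Wherever the root is placed, the ancestral lines of randomly chosen individuals run together to the center of the ball, and all separate there (theorem \ref{th:star}). Condensation is known for Galton--Watson trees with heavy-tailed offspring \cite{JS}. Here the branching is binary, and condensation is caused by the spatial constraint alone.

To our knowledge, sharp small ball asymptotics for ISE were not known in any dimension $d\geq 2$. In dimension one there are exact formulas for transforms, due to Delmas \cite{D03} for ISE and to Bouttier, Di Francesco and Guitter \cite{BDG} for discrete trees between two walls. Unusually large ranges are covered by the large deviation principles of Dembo and Zeitouni \cite{DZ} and Serlet \cite{Se}. For branching random walks in $d\geq 5$, the exponential cost of spending a long time in a ball is known up to constants in the exponent (Asselah and Schapira \cite{AS}; see also \cite{ASS}). When space is replaced by a finite set of types, there is a large deviation principle \cite{DMS}, generating functions have square root singularities \cite{Dr}, and critical trees converge to the continuum random tree \cite{Mi}. Powell \cite{Po} proved such a convergence for critical branching diffusions in bounded domains. Our results for $d\leq 15$ belong to this universality class, and those for $d\geq 16$ do not.

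Section \ref{sec:prel} introduces the generating function of confined snakes, which solves
\[
\tfrac12\Delta F+2F^2+\lambda=0.
\]
It also contains the tool that lets us fix the duration. The snake is a symmetric Markov process \cite{LG94}. We deduce from this that the density of the duration on the event of confinement is log-convex, and that the conditioned law varies slowly with the duration. No analytic continuation in $\lambda$ is needed.

In section \ref{sec:main} we state the results on the confinement probability and reduce them to a proposition on the singularity of the generating function. This proposition is proved in section \ref{sec:proof}. The threshold $10+4\sqrt2\approx 15.66$ is the one found by Joseph and Lundgren \cite{JL} for the boundedness of extremal solutions of elliptic equations with a quadratic source (see also Brezis and V\'azquez \cite{BV}). Below it we use the a priori estimate of Crandall and Rabinowitz \cite{CR}. Above it, the singularity seen from a point other than the center is hidden behind several regular terms, and we extract it from high moments of the duration. The resulting exponent is a ratio of two characteristic roots, as for the total progeny of killed branching random walks \cite{AHZ} and the mass of growth-fragmentations \cite{BBCK}.

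Section \ref{sec:tree} deals with the genealogy. The appendix contains a moment formula and the study of the radial differential equation. For $d\geq 16$ we treat the ball and the domains whose extremal solution is bounded. The remaining domains are left open.

\section{Preliminaries on the Brownian snake and confinement}
\label{sec:prel}

We write $(\xi_\ell,\ell\geq 0)$ for a Brownian motion in $\R^d$, started at $x$ under $\E_x$, and $(P_\ell)$ for its semigroup. A radial function is identified with a function of $r=|x|$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{The Brownian snake and ISE}

Our reference is \cite{LG}. Under the excursion measure $\N_x$, the lifetime process $(\zeta_s,0\leq s\leq\sigma)$ follows It\^o's measure, normalized by $\N_x[\sup\zeta>h]=1/(2h)$. Given $\zeta$, the snake $(W_s)$ is a Markov process. Each $W_s$ is a Brownian path started at $x$ with lifetime $\zeta_s$. The paths $W_s$ and $W_{s'}$ agree up to time $\min_{[s,s']}\zeta$ and have independent increments afterwards. The range is the compact set $\range=\{W_s(\zeta_s),0\leq s\leq\sigma\}$. We have $\N_x[1-\ee^{-a\sigma}]=\sqrt{a/2}$ and
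\[
\N_x=\int_0^\infty (8\pi t^3)^{-1/2}\;\N^{(t)}_x\,dt,
\]
where under $\N^{(t)}_x$ the lifetime process is a Brownian excursion of duration $t$. One passes from $\N^{(1)}_x$ to $\N^{(t)}_x$ by multiplying durations by $t$, lifetimes by $t^{1/2}$ and displacements from $x$ by $t^{1/4}$.

For $s_1,\ldots,s_k\in(0,\sigma)$, let $\ct(s_1,\ldots,s_k)$ be the spatial tree formed by the paths $W_{s_1},\ldots,W_{s_k}$, each pair being glued along its common initial part. Almost everywhere this is a binary tree with a root of degree one, $k$ labelled leaves, $k-1$ branch points and $2k-1$ edges. We do not record its planar order. Let ${\bf B}^k_x$ be the following measure on such trees: the shape follows counting measure, the edge lengths follow Lebesgue measure, and the spatial positions form a Brownian motion indexed by the tree and started at $x$.

\subsection{The generating function of confined snakes}

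Let $D\subset\R^d$ be bounded, open and connected. For $x\in D$ set
\[
p(t,x)=\N^{(t)}_x[\range\subset D],\qquad \Q^t_x=\N^{(t)}_x[\;\cdot\mid\range\subset D].
\]
Lemma \ref{lem:reflect} will show that $p(t,x)>0$. We denote by $\Pi^k_{t,x}$ the law of $\ct(s_1,\ldots,s_k)$ when the snake has law $\Q^t_x$ and the $s_i$ are independent and uniform on $[0,t]$.

The function $u(x)=\N_x[\range\not\subset D]$ is a smooth solution of $\Delta u=4u^2$ in $D$ (\cite{LG}, chapter V). Put
\[
w_\lambda(x)=\N_x\left[\ee^{\lambda\sigma}-1;\range\subset D\right],\qquad F_\lambda=w_\lambda-u,
\]
and, for $k\geq1$,
\[
M_k(x)=M_k(\lambda,x)=\N_x\left[\sigma^k\ee^{\lambda\sigma};\range\subset D\right].
\]
The next formula is proved in section \ref{sec:appmom}.

\begin{lem}
\label{lem:tree}
Suppose that $w_\lambda$ is bounded. For every measurable $\Phi\geq 0$,
\begin{multline*}
\N_x\left[\ee^{\lambda\sigma}\int_{[0,\sigma]^k}\Phi(\ct(s_1,\ldots,s_k))\,ds_1\cdots ds_k;\range\subset D\right]\\
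=4^{k-1}\int{\bf B}^k_x(d\ct)\,\Phi(\ct)\,\ind_{\{\ct\subset D\}}\exp\left(4\int_\ct F_\lambda\right),
\end{multline*}
where $\int_\ct$ is the integral with respect to length. The formula also holds for $D=\R^d$ and $\lambda=-a<0$, with $F_\lambda=-\sqrt{a/2}$.
\end{lem}

This measure on trees has total mass $M_k(\lambda,x)$. We write $\hat\Pi^k_{\lambda,x}$ for its normalization. Let $\ca_\lambda=\frac12\Delta+4F_\lambda$ and
\[
T^\lambda_\ell f(x)=\E_x\left[\ee^{4\int_0^\ell F_\lambda(\xi_s)ds}f(\xi_\ell);\ \xi_{[0,\ell]}\subset D\right],\qquad G_\lambda=\int_0^\infty T^\lambda_\ell\,d\ell.
\]
Cutting the tree at its first branch point gives
\begin{equation}
\label{eq:rec}
M_1=G_\lambda 1,\qquad M_k=G_\lambda S_k,\qquad S_k=2\sum_{j=1}^{k-1}\binom kj M_jM_{k-j}\quad(k\geq 2).
\end{equation}
Since $G_\lambda$ is symmetric, it follows that
\begin{equation}
\label{eq:dual}
\int_D M_k=\int_D M_1S_k\qquad (k\geq2).
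\end{equation}

We use some standard facts on Feynman--Kac semigroups. Let
\[
\ce(\chi,\chi)=\frac12\int|\nabla\chi|^2+4\int u\chi^2,\qquad \chi\in H^1_0(D)\cap L^2(u\,dx).
\]
If $w_\lambda$ is bounded, $T^\lambda$ is the semigroup of the form $\ce(\chi,\chi)-4\int w_\lambda\chi^2$. Its kernel is positive and at most $\ee^{4\ell\|w_\lambda\|_\infty}$ times the heat kernel. Hence $-\ca_\lambda$ has discrete spectrum and a simple lowest eigenvalue $e_\lambda$. The corresponding eigenfunction $\varphi_\lambda=\ee^{e_\lambda}T^\lambda_1\varphi_\lambda$ is bounded and positive. We normalize it by $\int\varphi_\lambda^2=1$.

The exponential rate of confinement will be
\[
\lambda_D=\sup\{\lambda\geq 0;\ w_\lambda\text{ is bounded}\}.
\]

\begin{lem}
\label{lem:branch}
\begin{itemize}
\item[(i)] For $\lambda\geq 0$, $w_\lambda$ is the smallest nonnegative solution of $w=G_0(\lambda+2w^2)$.
\item[(ii)] If $w_\lambda$ and $M_1(\lambda,\cdot)$ are bounded, then $\lambda<\lambda_D$.
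\item[(iii)] We have $0<\lambda_D<\infty$. For $0\leq\lambda<\lambda_D$, every $M_k$ is bounded, $e_\lambda>0$, and $F_\lambda$ is a smooth solution of
\begin{equation}
\label{eq:pde}
\tfrac12\Delta F+2F^2+\lambda=0\quad\text{in }D.
\end{equation}
\end{itemize}
\end{lem}

By (i), $\lambda_D$ has an analytic description. It is the supremum of those $\lambda$ for which the Dirichlet problem
\begin{equation}
\label{eq:gelfand}
-\tfrac12\Delta w+4uw=2w^2+\lambda
\end{equation}
has a bounded nonnegative solution. In the terminology of \cite{BV}, $w_{\lambda_D}$ is the extremal solution of this problem.

\begin{proof}
Set $b_k=M_k(\lambda,\cdot)/k!$. Then $w_{\lambda+\eta}-w_\lambda=\sum_{k\geq1}\eta^kb_k$ for $\eta\geq 0$, and \eqref{eq:rec} reads $b_k=2G_\lambda(\sum_jb_jb_{k-j})$.

Expanding at $0$ and summing this recursion gives the equation in (i). It also shows that the partial sums $w^{(n)}$ of the series satisfy $w^{(n)}\leq G_0(\lambda+2(w^{(n-1)})^2)$. By induction they lie below any nonnegative solution.

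Under the assumptions of (ii), $\|b_k\|_\infty\leq 2\|M_1\|_\infty\sum_j\|b_j\|_\infty\|b_{k-j}\|_\infty$. Comparison with the Catalan numbers gives $\|b_k\|_\infty\leq C^k$. So $w_{\lambda+\eta}$ is bounded for small $\eta$.

Since $w_0=0$ and $G_01$ is bounded, (ii) gives $\lambda_D>0$. For $\lambda<\lambda_D$ the series shows that each $M_k$ is bounded. Then $e_\lambda>0$, because $\int_0^\infty\ee^{-e_\lambda\ell}d\ell\int\varphi_\lambda=\int M_1\varphi_\lambda<\infty$. By (i), $w_\lambda$ belongs to the domain of $\ce$ and solves \eqref{eq:gelfand} weakly. Interior regularity and $\Delta u=4u^2$ give \eqref{eq:pde}. Finally, let $\chi$ be the fourth power of a nonzero function in $C_c^\infty(D)$. Then
\[
\lambda\int\chi=-\int\left(\tfrac12F_\lambda\Delta\chi+2F_\lambda^2\chi\right)\leq\frac1{32}\int_{\{\chi>0\}}\frac{(\Delta\chi)^2}{\chi}<\infty,
\]
so $\lambda_D<\infty$.
\end{proof}

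From now on we write $\mu=\lambda_D-\lambda$.

\subsection{Fixing the duration}

Fix $x\in D$ and set $Z(t)=(8\pi t^3)^{-1/2}\,\ee^{\lambda_Dt}p(t,x)$. Then
\begin{equation}
\label{eq:laplace}
M_k(\lambda,x)\;\hat\Pi^k_{\lambda,x}=\int_0^\infty t^k\ee^{-\mu t}Z(t)\;\Pi^k_{t,x}\,dt.
\end{equation}

\begin{lem}
\label{lem:reflect}
The function $Z$ is positive and nonincreasing. If $0<s<t\leq t'$ and $\Psi$ is a function of $(W_r,r\leq s)$ with values in $[0,1]$, then
\begin{multline}
\label{eq:tv}
\left(Z(t)\Q^t_x[\Psi]-Z(t')\Q^{t'}_x[\Psi]\right)^2\\
\leq Z(2s)\left[Z(2t-2s)+Z(2t'-2s)-2Z(t+t'-2s)\right].
\end{multline}
\end{lem}

\begin{proof}
Let $q_\ell(s)=\ell(2\pi s^3)^{-1/2}\ee^{-\ell^2/2s}$. For a Brownian excursion of duration $s+s'$, the value $\zeta_s$ has density $(8\pi(s+s')^3)^{1/2}q_\ell(s)q_\ell(s')$. Given $\zeta_s=\ell$, the reversed past and the future of $\zeta$ are independent Brownian motions started at $\ell$, conditioned to first hit $0$ at times $s$ and $s'$ respectively. Given $\zeta$, the path $W_s$ is a Brownian path of length $\ell$. Given also $W_s=\rw$, the reversed past and the future of $W$ are independent snakes started at $\rw$ and driven by these two lifetime processes.

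Let $m$ be the law of $\xi_{[0,\ell]}$, started at $x$, when $\ell$ follows Lebesgue measure. For a path $\rw$ of length $\ell$, define $g_s(\rw)$ as $\ee^{\lambda_Ds}q_\ell(s)$ times the probability that the snake started at $\rw$, conditioned to reach lifetime $0$ at time $s$, stays in $D$. The preceding description gives, for all $s,s'>0$,
\begin{equation}
\label{eq:gram}
Z(s+s')=\int g_s\,g_{s'}\,dm.
\end{equation}
Thus $Z(s+s')^2\leq Z(2s)Z(2s')$. Since $p(t,x)\rightarrow1$ as $t\rightarrow 0$, the inequality $Z(t)^2\leq Z(t/2)Z(3t/2)$ shows that $Z>0$ everywhere. The function $\log Z$ is midpoint convex and locally bounded above, hence convex. For every small $\mu>0$ the function $\ee^{-\mu t}Z(t)$ is log-convex and integrable at infinity, so it is nonincreasing. Therefore $Z$ is nonincreasing.

Inserting $\Psi$ in the same decomposition gives $Z(t)\Q^t_x[\Psi]=\int g^\Psi_sg_{t-s}\,dm$, where $0\leq g_s^\Psi\leq g_s$ and $g_s^\Psi$ does not depend on $t$. The Cauchy--Schwarz inequality and \eqref{eq:gram} yield \eqref{eq:tv}.
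\end{proof}

\begin{lem}
\label{lem:taub}
Suppose that $M_k(\lambda,x)\sim A\mu^{-\alpha}$ as $\mu\downarrow 0$, for some $k\geq 1$ and $A,\alpha>0$.
\begin{itemize}
\item[(i)] As $t\rightarrow\infty$, $p(t,x)\sim\sqrt{8\pi}\,A\,\Gamma(\alpha)^{-1}\,t^{\alpha-k+1/2}\,\ee^{-\lambda_Dt}$.
\item[(ii)] Let $(\Phi_t)$ be measurable functions of the tree with values in $[0,1]$, and let $\psi:(0,\infty)\rightarrow[0,1]$ be continuous. If for every $a>0$
\[
\lim_{t\rightarrow\infty}\hat\Pi^k_{\lambda_D-a/t,x}[\Phi_t]=\frac{a^\alpha}{\Gamma(\alpha)}\int_0^\infty\psi(r)r^{\alpha-1}\ee^{-ar}dr,
\]
then $\Pi^k_{t,x}[\Phi_t]\rightarrow\psi(1)$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:laplace} and Karamata's Tauberian theorem (\cite{Fe}, XIII.5),
\[
\int_0^ts^kZ(s)\,ds\sim At^\alpha/\Gamma(\alpha+1).
\]
Compare the integrals over $[(1-\eta)t,t]$ and $[t,(1+\eta)t]$ with $Z(t)$, using monotonicity, and let $\eta\rightarrow0$. We get $Z(t)\sim At^{\alpha-1-k}/\Gamma(\alpha)$, which is (i).

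For (ii), we first show that
\begin{equation}
\label{eq:slow}
\lim_{\eta\rightarrow0}\;\limsup_{t\rightarrow\infty}\;\sup_{t\leq t'\leq(1+\eta)t}\left|\Pi^k_{t',x}[\Phi_t]-\Pi^k_{t,x}[\Phi_t]\right|=0.
\end{equation}
Fix $\eta'\in(0,1)$ and put $s=(1-\eta')t$. Let $\Psi$ be the average of $\Phi_t(\ct(s_1,\ldots,s_k))$ over $[0,s]^k$. For $t'$ as above, $|\Pi^k_{t',x}[\Phi_t]-\Q^{t'}_x[\Psi]|\leq k(\eta+\eta')$. Since $Z$ is equivalent to a power, \eqref{eq:tv} shows that $\Q^{t'}_x[\Psi]-\Q^t_x[\Psi]$ tends to $0$ when $t\rightarrow\infty$ and then $\eta\rightarrow0$. Letting $\eta'\rightarrow0$ proves \eqref{eq:slow}.

By \eqref{eq:laplace} and the hypothesis, the Laplace transforms of the measures
\[
t^{k+1-\alpha}r^kZ(tr)\,\Pi^k_{tr,x}[\Phi_t]\,dr
\]
converge to that of $A\Gamma(\alpha)^{-1}\psi(r)r^{\alpha-1}dr$. By the continuity theorem (\cite{Fe}, XIII.1), so do the masses of $[1,1+\eta]$. The same holds with $\Phi_t$ and $\psi$ replaced by $1$. Thus a weighted average of $\Pi^k_{t',x}[\Phi_t]$ over $t'\in[t,(1+\eta)t]$ converges to a weighted average of $\psi$ over $[1,1+\eta]$. We conclude with \eqref{eq:slow}.
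\end{proof}

\section{The probability of confinement}
\label{sec:main}

We call $D$ \emph{regular} if $w_{\lambda_D}$ is bounded. This is not a condition on the smoothness of $\partial D$.

\begin{theo}
\label{th:low}
If $d\leq 15$, every bounded domain is regular. If $D$ is regular, in any dimension, then $e_{\lambda_D}=0$. Let $\rho$ be the corresponding eigenfunction, normalized by $\int_D\rho=1$. For every $x\in D$, as $t\rightarrow\infty$,
\[
p(t,x)\sim\frac{\rho(x)}{\left(\int_D\rho^3\right)^{1/2}}\;\ee^{-\lambda_Dt}.
\]
\end{theo}

For $d\geq16$ the polynomial $\omega^2-(d-6)\omega+2(d-4)$ has two real roots
\[
\omega_\pm=\tfrac12\left(d-6\pm\sqrt{d^2-20d+68}\right).
\]
We set
\[
\gamma_\pm=\omega_\pm+2,\qquad\kappa=\omega_+-\omega_-,\qquad\beta=\omega_+/\omega_-.
\]
Then $\omega_->2$, $\kappa\geq2$ and $\gamma_++\gamma_-=d-2$. The discriminant $(d-10)^2-32$ is a square only for $d=16$ and $d=19$, where $\beta=3/2$ and $\beta=10/3$. So $\beta$ is never an integer.

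\begin{theo}
\label{th:high}
Let $d\geq16$ and let $D=B$ be the open unit ball. There is a unique radial probability density $\rho$ on $B$ which solves $\ca_{\lambda_B}\rho=0$ in $B\setminus\{0\}$ and is bounded near $\partial B$. It is positive, and of order $|x|^{-\gamma_+}$ near $0$. There are positive constants $C$ and $C'$, depending only on $d$, such that as $t\rightarrow\infty$,
\begin{align*}
p(t,0)&\sim C\;t^{1/2+2/\omega_-}\,\ee^{-\lambda_Bt},\\
p(t,x)&\sim C'\rho(x)\;t^{1/2-\beta}\,\ee^{-\lambda_Bt}\qquad\text{for }0<|x|<1.
\end{align*}
\end{theo}

For $d=16$ the two powers are $t$ and $1/t$. Formula \eqref{eq:smallball} follows from the two theorems, with $\lambda_d=\lambda_B$, because its left-hand side is $p(r^{-4},0)$ and $\omega_+\omega_-=2(d-4)$.

\medskip\noindent
\textbf{Remark}. Here is a heuristic check, which plays no role in the proofs. When $d$ is very large, $|W_s(\zeta_s)|^2$ is close to $d\,\zeta_s$, so confinement around the root resembles a bound on the height of the tree. For a normalized Brownian excursion, the probability that the height is below $r^2$ is equivalent to a constant times $r^{-6}\ee^{-\pi^2/2r^4}$. Accordingly, $\theta_d\rightarrow6$ as $d\rightarrow\infty$.

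\medskip
Both theorems are consequences of the following proposition.

\begin{prop}
\label{prop:sing}
The assertions of theorems \ref{th:low} and \ref{th:high} on regularity, on $e_{\lambda_D}$ and on $\rho$ hold. Moreover, as $\mu\downarrow0$:
\begin{itemize}
\item[(i)] if $D$ is regular, then $M_1(x)\sim\rho(x)\left(8\mu\int\rho^3\right)^{-1/2}$ for every $x\in D$;
\item[(ii)] if $d\geq16$ and $D=B$, there are positive constants $A_k,A'_k$ such that
\begin{align*}
M_k(0)&\sim A_k\,\mu^{-k-2/\omega_-}&&\text{for }k\geq1,\\
M_k(x)&\sim A'_k\,\rho(x)\,\mu^{\beta-k}&&\text{for }k>\beta\text{ and }0<|x|<1.
\end{align*}
\end{itemize}
\end{prop}

\begin{proof}[Proof of theorems \ref{th:low} and \ref{th:high}]
Apply lemma \ref{lem:taub}(i). In the three cases take respectively $(k,\alpha)=(1,1/2)$, $(k,\alpha)=(1,1+2/\omega_-)$, and $k>\beta$ with $\alpha=k-\beta$.
\end{proof}

\section{Proof of proposition \ref{prop:sing}}
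\label{sec:proof}

In this section constants do not depend on $\lambda\in[0,\lambda_D)$.

\subsection{Regularity for $d\leq15$}

We follow the method of \cite{CR}. Let $w=w_\lambda$ and $a=17/5$. Since $w$ is bounded, $w^a$ and $w^{2a-1}$ belong to the domain of $\ce$. We use in turn \eqref{eq:gelfand}, the inequality $2a-1\leq a^2$, and $e_\lambda>0$:
\begin{align*}
2\int w^{2a+1}+\lambda\int w^{2a-1}=\ce(w,w^{2a-1})
&\geq\frac{2a-1}{a^2}\,\ce(w^a,w^a)\\
&\geq\frac{4(2a-1)}{a^2}\int w^{2a+1}.
\end{align*}
The last coefficient is $580/289>2$. By H\"older's inequality, $\|w\|_{39/5}\leq C$. The kernel of $G_0$ is dominated by the Green function of $D$. Since $38/5>d/2$, it maps $L^{38/5}(D)$ into the bounded functions. Lemma \ref{lem:branch}(i) gives
\[
\|w\|_\infty\leq C\left(1+\|w^2\|_{38/5}\right)\leq C\left(1+\|w\|_\infty^{37/38}\right).
\]
Hence $\|w_\lambda\|_\infty\leq C$, and $w_{\lambda_D}$ is bounded by monotone convergence.

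\subsection{Regular domains}
\label{sec:regular}

Suppose that $D$ is regular, and write $\varphi=\varphi_{\lambda_D}$. The variational formula for eigenvalues gives
\[
e_{\lambda_D}\leq e_\lambda\leq e_{\lambda_D}+4\int(w_{\lambda_D}-w_\lambda)\varphi^2.
\]
So $e_\lambda\rightarrow e_{\lambda_D}\geq0$. If $e_{\lambda_D}$ were positive, $G_{\lambda_D}1$ would be bounded, contrary to lemma \ref{lem:branch}(ii). Thus $e_{\lambda_D}=0$.

The second eigenvalue of $-\ca_\lambda$ is at least that of $-\ca_{\lambda_D}$, which is positive. The operators $T^\lambda_1$ are uniformly bounded from $L^2(D)$ into the bounded functions. Therefore, uniformly in $x\in D$, $\ell\geq0$ and $\lambda$,
\begin{equation}
\label{eq:spec}
T^\lambda_\ell f(x)=\ee^{-e_\lambda\ell}\varphi_\lambda(x)\int\varphi_\lambda f+O\left(\ee^{-c\ell}\|f\|_\infty\right).
\end{equation}
The energy of $\varphi_\lambda$ for the form of $-\ca_{\lambda_D}$ is at most $e_\lambda$, which tends to $0$. By the spectral gap, $\varphi_\lambda\rightarrow\varphi$ in $L^2$. The identity $\varphi_\lambda=\ee^{e_\lambda}T^\lambda_1\varphi_\lambda$ makes this convergence pointwise and bounded.

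Integrating \eqref{eq:spec} in $\ell$, we obtain $e_\lambda M_1\rightarrow\varphi\int\varphi=\rho/\int\rho^2$, pointwise and boundedly. Let $H(\lambda)=\int_DM_1$. Then $e_\lambda H\rightarrow1/\int\rho^2$, so $H\rightarrow\infty$, and $M_1/H\rightarrow\rho$ boundedly. By \eqref{eq:dual},
\[
H'=\int M_2=4\int M_1^3\sim4H^3\int\rho^3.
\]
Hence $(H^{-2})'\rightarrow-8\int\rho^3$ and $H^{-2}\sim8\mu\int\rho^3$. This proves (i). For later use we record that
\begin{equation}
\label{eq:gap}
e_\lambda\sim\frac{\sqrt{8\mu}}{c_D},\qquad\text{where}\quad c_D=\frac{\int\rho^2}{\left(\int\rho^3\right)^{1/2}}.
\end{equation}

\subsection{Upper bounds in the ball}
\label{sec:upper}

For the rest of this section $d\geq16$ and $D=B$. We abbreviate $\omega=\omega_-$ and set
\[
\eps=\eps_\lambda=(1\vee F_\lambda(0))^{-1/2},\qquad\br x=1+|x|/\eps.
\]
Lemma \ref{lem:hardy} in the appendix states that
\begin{equation}
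\label{eq:hardy}
F_\lambda(x)\leq\min\left(\eps^{-2},\frac{d-4}{2|x|^2}\right).
\end{equation}
The functions $|x|^{-\gamma_\pm}$ are annihilated by $\ca_*=\frac12\Delta+2(d-4)|x|^{-2}$. For radial $f\geq0$ we claim that
\begin{equation}
\label{eq:green}
G_\lambda f(r)\leq\frac2\kappa\int_0^1\min\left\{(s/r)^{\gamma_-},(s/r)^{\gamma_+}\right\}f(s)\,s\,ds,\qquad0<r<1.
\end{equation}
Indeed, if $f$ is bounded and continuous, the right-hand side is a nonnegative $C^2$ solution of $\ca_*g=-f$ in $B\setminus\{0\}$. By \eqref{eq:hardy} it satisfies $\ca_\lambda g\leq-f$. Since the origin is polar, It\^o's formula gives $G_\lambda f\leq g$. This inequality between measures extends to measurable $f$.

\begin{lem}
\label{lem:green}
For $x\in B$, with constants depending on $q$,
\begin{align}
\label{eq:g1}
G_\lambda\left[\br\cdot^{-q-2}\right](x)&\leq C\eps^2\br x^{-\min(q,\gamma_+)}&&\text{if }q>\gamma_-,\ q\neq\gamma_+,\\
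\label{eq:g2}
G_\lambda\left[\br\cdot^{-q-2}\right](x)&\leq C\eps^{q+2-\gamma_-}\br x^{-\gamma_-}&&\text{if }-2\leq q<\gamma_-.
\end{align}
\end{lem}

\begin{proof}
Use \eqref{eq:green} with $f(s)=\br s^{-q-2}$. If $q<\gamma_+$, bound $f(s)$ by $(s/\eps)^{-q-2}$ and split the integral at $s=r$. If $q>\gamma_+$, bound the minimum by its second term. This gives both estimates for all $x\neq0$, with $|x|/\eps$ in place of $\br x$, which is enough when $|x|\geq\eps$. For $|x|\leq\eps$, split the time integral defining $G_\lambda$ at $\eps^2$. By \eqref{eq:hardy},
\[
G_\lambda f\leq\ee^4\eps^2+\ee^4P_{\eps^2}(\ind_BG_\lambda f).
\]
We conclude because $P_{\eps^2}[(|\cdot|/\eps)^{-\gamma}]\leq C$ for $0\leq\gamma<d$.
\end{proof}

Put
\[
\gamma_j=\min(2+j\omega,\gamma_+),\qquad q_j=\min(2+j\omega,\gamma_++\omega).
\]
We claim that
\begin{equation}
\label{eq:upper}
M_j\leq C_j\,\eps^{-2-j\omega}\br\cdot^{-\gamma_j}\quad(j\geq1),\qquad
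S_j\leq C_j\,\eps^{-4-j\omega}\br\cdot^{-q_j-2}\quad(j\geq2).
\end{equation}
For $M_1$ this is \eqref{eq:g2} with $q=-2$. The bounds on $M_1,\ldots,M_{j-1}$ imply the one on $S_j$, because $\gamma_i+\gamma_{j-i}\geq q_j+2$. The bound on $M_j$ then follows from \eqref{eq:g1}. Here $q_j\neq\gamma_+$ since $\beta$ is not an integer.

If $\eps$ did not tend to $0$ as $\lambda\uparrow\lambda_B$, then $M_1$ would stay bounded, and so would $w_\lambda=\int_0^\lambda M_1$. This contradicts lemma \ref{lem:branch}(ii). Hence $\eps\rightarrow0$, and $F_\lambda(0)=\eps^{-2}$ for $\lambda$ near $\lambda_B$.

\subsection{The singularity at the center}

We now use lemma \ref{lem:inner} of the appendix, whose proof relies only on what has been shown so far. It gives smooth positive functions $U,V$ on $\R^d$ and a constant $A>0$ such that $V(0)=1$ and, locally uniformly in $y$,
\begin{equation}
\label{eq:inner}
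\eps^2F_\lambda(\eps y)\rightarrow U(y),\qquad\eps^{2+\omega}M_1(\eps y)\rightarrow AV(y).
\end{equation}
Since $\frac d{d\lambda}\eps^{-2}=M_1(0)$, we get $\frac d{d\lambda}\eps^\omega\rightarrow-\omega A/2$. Thus
\begin{equation}
\label{eq:eps}
\eps^\omega\sim\omega A\mu/2.
\end{equation}
Combining \eqref{eq:inner} and \eqref{eq:eps}, for every $s>0$ and $y\in\R^d$ we have, with $\eps=\eps_{\lambda_B-\mu}$,
\[
\eps^2F_{\lambda_B-s\mu}(\eps y)\longrightarrow s^{-2/\omega}\,U(s^{-1/\omega}y).
\]
For each $j\geq0$, the operator $(-\partial_s)^j$ turns the left-hand side into a convex function of $s$. The limit is smooth, so by induction all derivatives in $s$ converge. At $s=1$ we obtain finite limits
\begin{equation}
\label{eq:mj}
\eps^{2+j\omega}M_j(\eps y)\longrightarrow m_j(y),\qquad j\geq1.
\end{equation}
For each $K$ and for $\lambda$ close to $\lambda_B$, we also have
\begin{equation}
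\label{eq:lower}
M_j\geq c_{j,K}\,\eps^{-2-j\omega}\quad\text{on }B(0,K\eps).
\end{equation}
For $j=1$ this is contained in \eqref{eq:inner}. For $j\geq2$ use $M_j\geq G_\lambda(M_1M_{j-1})$ and induction, noting that $F_\lambda\geq0$ on $B(0,2K\eps)$ and therefore $G_\lambda\ind_{B(0,2K\eps)}\geq c_K\eps^2$ on $B(0,K\eps)$. In particular $m_j>0$. The first statement of (ii) follows from \eqref{eq:eps} and \eqref{eq:mj} with $y=0$.

\subsection{End of the proof of proposition \ref{prop:sing}}

By \eqref{eq:upper}, $M_1\leq C|x|^{-\gamma_-}$. So $F_\lambda\rightarrow F_{\lambda_B}$ locally uniformly in $B\setminus\{0\}$, and $w_{\lambda_B}$ is bounded near $\partial B$. Comparison with a tangent half-space and scaling give $u(r)\geq c(1-r)^{-2}$. Hence $v=\frac{d-4}2-r^2F_{\lambda_B}$, which is nonnegative by \eqref{eq:hardy}, is at least $c(1-r)^{-2}$ near $r=1$.

Let $g$ be a radial solution of $\ca_{\lambda_B}g=0$ in $B\setminus\{0\}$. In the variable $\tau=\log r$, the function $z=r^{\gamma_-}g$ satisfies
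\begin{equation}
\label{eq:z}
(\ee^{\kappa\tau}z')'=8\ee^{\kappa\tau}vz.
\end{equation}
If $z>0$ and $z'\geq0$ at some point, then $z$ is nondecreasing from there on and $z'\geq c/|\tau|$ near $0$, so $z$ is unbounded. The solutions that are bounded near $\partial B$ therefore form a space of dimension at most one. A nonzero nonnegative solution in this space is positive, by uniqueness for the Cauchy problem, and has $z'<0$ everywhere. By \eqref{eq:z}, $\ee^{\kappa\tau}z'\leq-c$ for $\tau\leq-1$. Thus $g\geq cr^{-\gamma_+}$ near $0$.

Now fix $k>\beta$, so that $\gamma_k=\gamma_+<q_k$. Set $\tilde M=\eps^{k\omega-\omega_+}M_k$. By \eqref{eq:rec} and \eqref{eq:upper},
\begin{equation}
\label{eq:tilde}
0\leq\tilde M\leq C|x|^{-\gamma_+},\qquad|\ca_\lambda\tilde M|\leq C\eps^{q_k-\gamma_+}|x|^{-q_k-2}.
\end{equation}
In \eqref{eq:dual} substitute $x=\eps y$, and note that $d-6-\omega=\omega_+$. By \eqref{eq:upper} the rescaled integrand is at most $C(1+|y|)^{-\gamma_--q_k-2}$. This is integrable because $\gamma_-+q_k+2>d$. By \eqref{eq:mj},
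\[
\int_B\tilde M\longrightarrow I_k=2\sum_{j=1}^{k-1}\binom kj\int_{\R^d}m_1m_jm_{k-j}\in(0,\infty).
\]
By \eqref{eq:tilde}, the radial functions $\tilde M$ are relatively compact in $C^1_{\rm loc}(0,1)$. Every limit point solves $\ca_{\lambda_B}g=0$ and satisfies $0\leq g\leq C|x|^{-\gamma_+}$. Its integral is $I_k$, by dominated convergence. The previous paragraph now gives the existence, uniqueness and stated properties of $\rho$, and shows that $\tilde M\rightarrow I_k\rho$. With \eqref{eq:eps}, this is the second statement of (ii).\qed

\section{The genealogy of the confined snake}
\label{sec:tree}

Recall that $\Pi^k_{t,x}$ is the law of the tree spanned by the root and $k$ independent uniform points of the confined snake. The constant $c_D$ was defined in \eqref{eq:gap}.

\begin{theo}
\label{th:crt}
Let $D$ be regular, as is always the case for $d\leq15$. Let $x\in D$ and $k\geq1$. Under $\Pi^k_{t,x}$, as $t\rightarrow\infty$, the shape of the tree and its edge lengths divided by $c_D\sqrt t$ converge in law to those of the tree spanned by $k$ uniform points in a normalized Brownian excursion. The positions of the leaves converge jointly with them to independent variables of density $\rho$, independent of the limiting tree.
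\end{theo}

\begin{theo}
\label{th:star}
Let $d\geq16$, $D=B$, $x\in B$ and $k\geq2$. Under $\Pi^k_{t,x}$, the following hold as $t\rightarrow\infty$.
\begin{itemize}
\item[(i)] The positions of the branch points, multiplied by $t^{1/\omega_-}$, are tight.
\item[(ii)] The lengths of the edges joining two branch points tend to $0$ in probability. The length of the root edge is tight, and tends to $0$ if $x=0$.
\item[(iii)] For each leaf, consider the length of its edge and its distance to the origin. These $k$ pairs converge in law to independent copies of a pair $(L,|X|)$, whose law depends only on $d$. We have $0<L<\infty$ a.s., and $X$ has density $\rho$.
\end{itemize}
Furthermore, $\Q^t_x[\sup_s\zeta_s\leq C\log t]\rightarrow1$ for some constant $C$.
\end{theo}

\begin{proof}[Proof of theorem \ref{th:crt}]
Let $\Phi$ be a continuous function of the shape and edge lengths, and let $f_1,\ldots,f_k$ be functions on $D$, all with values in $[0,1]$. Let $\Phi_t$ be $\Phi$, evaluated at the lengths divided by $c_D\sqrt t$, multiplied by the values of the $f_i$ at the leaves.

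Take $\lambda=\lambda_D-a/t$ in lemma \ref{lem:tree}, and write the edge lengths as $c_D\sqrt t\,\ell_e$. Each edge carries an operator $T^\lambda_{c_D\sqrt t\ell_e}$. By \eqref{eq:spec} and \eqref{eq:gap}, for a given shape and given $\ell_e>0$, the spatial integral converges to
\[
\varphi(x)\left(\int\varphi^3\right)^{k-1}\prod_{i=1}^k\left(\int\varphi f_i\right)\ee^{-\sqrt{8a}\sum_e\ell_e}.
\]
It is dominated by $C\ee^{-c\sum_e\ell_e}$. The Jacobian of the change of lengths is $(c_D\sqrt t)^{2k-1}$, and $\varphi=\rho/\|\rho\|_2$. Hence $t^{1/2-k}M_k(\lambda,x)\,\hat\Pi^k_{\lambda,x}[\Phi_t]$ converges to
\[
\frac{\rho(x)}{(\int\rho^3)^{1/2}}\;\prod_{i=1}^k\left(\int\rho f_i\right)\cdot4^{k-1}\sum_{\text{shapes}}\int\Phi\;\ee^{-\sqrt{8a}\sum_e\ell_e}\prod_ed\ell_e.
\]
By lemma \ref{lem:tree} for $D=\R^d$, the last factor equals
\[
(8\pi)^{-1/2}\int_0^\infty r^{k-3/2}\ee^{-ar}\psi_0(r)\,dr,
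\]
where $\psi_0(r)$ is the mean of $\Phi$ for $k$ uniform points in an excursion of duration $r$. The function $\psi_0$ is continuous by scaling. Taking $\Phi=f_i=1$ shows that $M_k$ is equivalent to a constant times $\mu^{1/2-k}$. So lemma \ref{lem:taub}(ii) applies, with $\alpha=k-1/2$ and $\psi=\psi_0\prod_i\int\rho f_i$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:star}]
The statements (i)--(iii) for one value of $k$ imply those for smaller values, by forgetting leaves. So we assume $k>\beta$. It is enough to prove them under $\hat\Pi^k_{\lambda,x}$ as $\lambda\uparrow\lambda_B$, with $1/\eps$ in place of $t^{1/\omega_-}$. Indeed, proposition \ref{prop:sing} and \eqref{eq:eps} then allow us to apply lemma \ref{lem:taub}(ii) with constant $\psi$. For the tightness statements one takes $\psi=0$, and for $\Phi_t$ the indicator that the variable exceeds $K_t$, where $K_t\rightarrow\infty$ is arbitrary.

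By lemma \ref{lem:tree}, the tree under $\hat\Pi^k_{\lambda,x}$ has the following Markov structure. Set $S_1=1$. If an edge starts at $y$ and leads to $j$ leaves, its length and endpoint have the law
\[
\frac{d\ell\;T^\lambda_\ell(y,dz)\,S_j(z)}{M_j(y)}.
\]
If $j\geq2$, then given the endpoint and the partition of the leaves, the two subtrees are independent and of the same kind. Since $\int\ell\,T^\lambda_\ell d\ell=G_\lambda^2$, the mean length of the edge is $G_\lambda M_j(y)/M_j(y)$.

\emph{The root edge when $x\neq0$.} We know that $M_k(x)\geq c_x\eps^{\omega_+-k\omega}$. Use \eqref{eq:green}, with the second term of the minimum, and \eqref{eq:upper}. The probability that the first branch point lies outside $B(0,K\eps)$ is
\[
\frac{G_\lambda[S_k\ind_{\{|\cdot|>K\eps\}}](x)}{M_k(x)}\leq C_xK^{\gamma_+-q_k},
\]
and $q_k>\gamma_+$. In the same way \eqref{eq:tilde} gives $G_\lambda M_k(x)/M_k(x)\leq C_x$.

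\emph{Edges leading to $j\geq2$ leaves and starting at $y\in B(0,K\eps)$.} This case includes the root edge when $x=0$. We have $q_j\geq\gamma_j\geq\gamma_-+2$. By \eqref{eq:upper},
\[
S_j\ind_{\{|\cdot|>K'\eps\}}\leq\frac C{K'}\,\eps^{-4-j\omega}\br\cdot^{-\gamma_--3},\qquad M_j\leq C\eps^{-2-j\omega}\br\cdot^{-\gamma_--1}.
\]
Apply \eqref{eq:g1} to the first bound and \eqref{eq:g2} to the second, and use \eqref{eq:lower}. The endpoint lies outside $B(0,K'\eps)$ with probability at most $C_K/K'$, and the mean length is at most $C_K\eps$. Induction along the tree proves (i) and (ii).

\emph{Edges ending at a leaf and starting at $y\in B(0,K\eps)$.} By \eqref{eq:g2} with $q=\gamma_--2$,
\begin{equation}
\label{eq:iterate}
G_\lambda\left[\br\cdot^{-\gamma_-}\right]\leq C\br\cdot^{-\gamma_-}.
\end{equation}
With \eqref{eq:upper} and \eqref{eq:lower}, this bounds the mean length by $C_K$. Next, the function $|\cdot|^{-\gamma_-}$ is at least $1$ on $B$ and is $\ca_\lambda$-superharmonic away from $0$, so $T^\lambda_\ell1\leq|\cdot|^{-\gamma_-}$. Splitting time at $\eps^2$ as in lemma \ref{lem:green} gives $T^\lambda_\ell1\leq C\eps^{-\gamma_-}$. Thus the density $T^\lambda_\ell1(y)/M_1(y)$ of the length is at most $C_K$.

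By lemma \ref{lem:inner}(ii), for smooth radial $f$ with values in $[0,1]$, the mean of $\ee^{-\theta\ell}f(z)$ tends to $A(\theta,f)/A(0,1)$, uniformly in $y\in B(0,K\eps)$. So the pair $(\ell,|z|)$ converges in law to a limit that does not depend on $y$, and the limiting length is positive and finite. The edges ending at the leaves are independent given the rest of the tree, which gives the joint convergence in (iii).

To identify the law of $|X|$, let $\pi$ be the weak limit of the rotation invariant measures $\pi_\lambda=G_\lambda(0,\cdot)/M_1(0)$. Taking $r=\eps$ in \eqref{eq:green} and using lemma \ref{lem:inner}(ii), we find $\pi(dz)\leq C|z|^{-\gamma_+}dz$. For $\chi\in C_c^\infty(B\setminus\{0\})$ we have $\pi_\lambda(\ca_\lambda\chi)=-\chi(0)/M_1(0)=0$, and in the limit $\pi(\ca_{\lambda_B}\chi)=0$. The uniqueness in theorem \ref{th:high} shows that $\pi$ has density $\rho$.

\emph{The height.} Take $\lambda=\lambda_B-1/t$. For a small $\theta>0$ that does not depend on $t$, lemma \ref{lem:tree} and \eqref{eq:iterate} give
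\[
\N_x\left[\ee^{\lambda\sigma}\int_0^\sigma\ee^{\theta\zeta_s}ds;\range\subset B\right]=\sum_{n\geq0}\theta^nG_\lambda^{n+1}1(x)\leq C\eps^{-\gamma_-}\leq Ct^2.
\]
Restrict the left-hand side to $t-1\leq\sigma\leq t$. Shrinking a snake of duration $t$ to such a duration preserves the event $\range\subset B$, since $B$ is convex. It divides durations and lifetimes by at most $2$. Hence
\[
p(t,x)\;\Q^t_x\left[\int_0^t\ee^{\theta\zeta_s/2}ds\right]\leq Ct^{7/2}\ee^{-\lambda_Bt}.
\]
By theorem \ref{th:high}, the expectation is bounded by a power of $t$.

A normalized excursion is the modulus of a three-dimensional Brownian bridge, so its $1/4$-H\"older seminorm has Gaussian tails. By scaling, outside an event of $\N^{(t)}_x$-probability $C\ee^{-ct^2}$, we have $|\zeta_s-\zeta_{s'}|\leq1$ whenever $|s-s'|\leq t^{-5}$. The exceptional event is negligible compared with $p(t,x)$. Outside it,
\[
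\int_0^t\ee^{\theta\zeta_s/2}ds\geq t^{-5}\ee^{\theta(\sup\zeta-1)/2}.
\]
Markov's inequality completes the proof.
\end{proof}

\section{Appendix}

\subsection{Moments of the confined snake}
\label{sec:appmom}

We prove lemma \ref{lem:tree} from the usual spine decomposition. Integrate over $s$ and $s'$ the description given in the proof of lemma \ref{lem:reflect}. Under $\N_x(dW)\ind_{\{s<\sigma\}}ds$, the path $W_s$ follows the measure $m$. Given $W_s=\rw$, the reversed past and the future are independent snakes started at $\rw$ and stopped when their lifetime vanishes. For each of them, the subtrees grafted along $\rw$ form a Poisson measure of intensity $2\,dr\,\N_{\rw(r)}$ (\cite{LG}, lemma V.5). The durations of all the subtrees add up to $\sigma$, and $\range$ is the union of $\rw$ and of their ranges. Since
\[
\N_y\left[\ee^{\lambda\sigma}\ind_{\{\range\subset D\}}-1\right]=F_\lambda(y),
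\]
the exponential formula shows that the conditional mean of $\ee^{\lambda\sigma}\ind_{\{\range\subset D\}}$ is $\ind_{\{\rw\subset D\}}\exp(4\int_\rw F_\lambda)$. This is the case $k=1$.

For $k\geq2$, use this decomposition at $s_1$, and partition $s_2,\ldots,s_k$ according to the subtree in which they fall. By the multivariate Mecke formula, the subtrees containing the blocks follow independently the measure $4\,dr\,\N_{\rw(r)}$, and the others still form a Poisson measure with that intensity. Apply the induction hypothesis to each block. Every binary shape is obtained exactly once, with a factor $4$ for each branch point.\qed

\subsection{The radial equation for $d\geq16$}

The change of variables used here is classical; see \cite{JL}. Let $D=B$ and $c_*=(d-4)/2$. Primes denote derivatives with respect to $\tau=\log r$, and $\partial=d/d\tau$. If $F$ is a smooth radial solution of \eqref{eq:pde}, then $v=c_*-r^2F$ satisfies
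\begin{equation}
\label{eq:v}
v''+(d-6)v'+4c_*v=(\partial+\omega_+)(\partial+\omega_-)v=4v^2+2\lambda\ee^{4\tau},
\end{equation}
and $(v,v')\rightarrow(c_*,0)$ as $\tau\rightarrow-\infty$.

\begin{lem}
\label{lem:hardy}
If $\lambda\geq0$, every smooth radial solution of \eqref{eq:pde} in a ball centered at $0$ satisfies $F\leq F(0)$ and $F<c_*r^{-2}$.
\end{lem}

\begin{proof}
The first inequality holds because $F$ is radial and superharmonic. By \eqref{eq:v}, the function $\ee^{\omega_+\tau}(v'+\omega_-v)$ is nondecreasing, and it vanishes at $-\infty$. So $\ee^{\omega_-\tau}v$ is nondecreasing. It is positive near $-\infty$, hence everywhere.
\end{proof}

Recall from section \ref{sec:upper} that $F_\lambda(0)=\eps^{-2}\rightarrow\infty$ and $M_1\leq C(r+\eps)^{-\gamma_-}$.

\begin{lem}
\label{lem:inner}
There are smooth positive functions $U,V$ on $\R^d$, with $V(0)=1$, such that the following limits hold locally uniformly in $y$ as $\lambda\uparrow\lambda_B$.
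\begin{itemize}
\item[(i)] $\eps^2F_\lambda(\eps y)\rightarrow U(y)$.
\item[(ii)] For $\theta\geq0$ and smooth radial $f:\R^d\rightarrow[0,1]$, let $g_\lambda=\int_0^\infty\ee^{-\theta\ell}T^\lambda_\ell f\,d\ell$. Then $\eps^{\gamma_-}g_\lambda(\eps y)\rightarrow A(\theta,f)V(y)$ for some constant $A(\theta,f)$, and $A(0,1)>0$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{First step.} Let $U$ be the radial solution of $\frac12\Delta U+2U^2=0$ with $U(0)=1$, and let $v_U=c_*-r^2U$. By \eqref{eq:v} with $\lambda=0$, the energy
\[
\tfrac12(v_U')^2+2c_*v_U^2-\tfrac43v_U^3
\]
decreases strictly from its value at $(c_*,0)$. So $v_U$, which starts below $c_*$, never returns to $c_*$. It is positive by lemma \ref{lem:hardy}. Thus $U$ is positive and defined on $\R^d$. By LaSalle's principle, $(v_U,v_U')$ tends to the only other equilibrium, $(0,0)$. The function $\eps^2F_\lambda(\eps y)$ solves \eqref{eq:pde} with parameter $\lambda\eps^4$ and equals $1$ at the origin. By continuous dependence it converges to $U$ in $C^1_{\rm loc}$, which proves (i).

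\emph{Second step.} Let $v=c_*-r^2F_\lambda$. We show that for some $r_0\in(0,1)$ and all $\lambda$ near $\lambda_B$,
\begin{equation}
\label{eq:vsmall}
0<v\leq C\left(\eps/r+r^4\right),\qquad0<r\leq r_0.
\end{equation}
The linear part of \eqref{eq:v} has eigenvalues $-\omega_\pm<-2$. Let $N$ be the Euclidean norm of $(v,v')$ in a basis of eigenvectors. Then
\[
N'\leq-2N+C_1N^2+C_1\ee^{4\tau}\leq-N+C_1\ee^{4\tau}
\]
as long as $N\leq1/C_1$. By the first step there is $K$ such that $N\leq1/(2C_1)$ at $r=K\eps$, for $\lambda$ near $\lambda_B$. Gronwall's lemma gives $N\leq K\eps/(2C_1r)+C_1r^4$ for $K\eps\leq r\leq r_0$, provided $C_1r_0^4<1/(2C_1)$. For $r\leq K\eps$ we have $v\leq c_*$ by (i). This proves \eqref{eq:vsmall}.

\emph{Third step.} Let $\phi$ be the smooth radial solution of $\ca_\lambda\phi=0$ with $\phi(0)=\eps^{-\gamma_-}$. Then $\eps^{\gamma_-}\phi(\eps y)$ converges locally uniformly to the radial solution $V$ of $\frac12\Delta V+4UV=0$ with $V(0)=1$. The function $z=r^{\gamma_-}\phi$ satisfies \eqref{eq:z}, with the present $v$. Both $z$ and $z'$ are positive near $-\infty$, hence everywhere. For the same reason $r^{\gamma_-}V(r)$ is positive and increasing.

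The ratio $Q=z'/z$ is bounded near $-\infty$ and satisfies
\[
Q'=8v-\kappa Q-Q^2\leq8v-2Q.
\]
By \eqref{eq:vsmall}, $Q\leq C(\eps/r+r^4)$ for $r\leq r_0$. Hence, for every $K\geq1$,
\[
0\leq\log z(r)-\log z(K\eps)\leq C\left(1/K+r^4\right),\qquad K\eps\leq r\leq r_0.
\]
Also $z(K\eps)\rightarrow K^{\gamma_-}V(K)$. It follows that $K^{\gamma_-}V(K)$ increases to a limit $b\in(0,\infty)$, and that
\begin{equation}
\label{eq:phi}
c(r+\eps)^{-\gamma_-}\leq\phi(r)\leq C(r+\eps)^{-\gamma_-},\qquad r\leq r_0.
\end{equation}
Moreover, for fixed $r\in(0,r_0]$, all limit points of $z(r)$ as $\lambda\uparrow\lambda_B$ lie in $[b,b\,\ee^{Cr^4}]$.

\emph{Fourth step.} Write $g=g_\lambda$. It is smooth and radial, and $g\leq M_1$. So $\ca_\lambda g=\theta g-f$ is bounded in absolute value by $C(r+\eps)^{-\gamma_-}$. We have
\begin{equation}
\label{eq:wronsk}
\frac d{dr}\frac g\phi=\frac2{r^{d-1}\phi(r)^2}\int_0^rs^{d-1}\phi(s)\,\ca_\lambda g(s)\,ds.
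\end{equation}
The function $s^{d-1}(s+\eps)^{-2\gamma_-}$ is increasing. By \eqref{eq:phi}, the right-hand side of \eqref{eq:wronsk} is therefore at most $Cr$ in absolute value. Consequently
\[
\left|\frac{g(s)}{\phi(s)}-\frac{r^{\gamma_-}g(r)}{z(r)}\right|\leq Cr^2,\qquad0\leq s\leq r\leq r_0.
\]
For fixed $r$, the number $r^{\gamma_-}g_\lambda(r)$ increases with $\lambda$ to a limit which is bounded uniformly in $r$. By the third step, all limit points of $g(s)/\phi(s)$ as $(\lambda,s)\rightarrow(\lambda_B,0)$ lie in a bounded interval of length $Cr^2$. Since $r$ is arbitrary, there is a limit $A(\theta,f)$. This gives the convergence in (ii).

Finally, if $\theta=0$ and $f=1$, then \eqref{eq:wronsk} shows that $g/\phi$ decreases in $r$. By \eqref{eq:phi}, we get $A(0,1)\geq cM_1(0,r_0)>0$, where $M_1(0,\cdot)$ is the first moment at $\lambda=0$.
\end{proof}

\end{document}
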